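\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}

\spnewtheorem{observation}[lemma]{Observation}{\bfseries}{\itshape}

\newcommand{\eqdf}{\stackrel{\rm def}{=}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\ceil}[1]{\left\lceil {#1} \right\rceil}
\newcommand{\floor}[1]{\left\lfloor {#1} \right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rc}{\textsc{RC}\xspace}
\newcommand{\rr}{\textbf{RoundRobin}\xspace}
\newcommand{\scheme}{\textbf{Scheme}\xspace}

\begin{document}

\title{A Sharp Threshold for Maximizing \\ Coverage Lifetime with Mobile Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
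\institute{}
\maketitle

\begin{abstract}
A region is to be covered for as long as possible by $n$ mobile sensors with
limited batteries.  A sensor pays for moving in proportion to the distance,
and it pays for sensing at rate $r^\alpha$, where $r$ is its radius.  Bar-Noy,
Rawitz, and Terlecky studied the case where positions and radii are chosen
once.  They left open the general problem, in which both may change at any
time.  We show that the approximability of the general problem has a sharp
threshold at $\alpha=d$, when the region is a $d$-dimensional cube (for
example, a line barrier or a square).  For $\alpha\le d$ we design an
efficient polynomial time approximation scheme, for arbitrary initial
locations.  In contrast, for every $\alpha>d$ the problem is NP-hard to
approximate within $n^{\Omega(1/d-1/\alpha)}$, even if the algorithm may use
batteries that are larger by the same factor, while round robin has ratio
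$O(n^{\alpha/d-1})$.  In particular, under quadratic power consumption the
lifetime of a square can be approximated arbitrarily well, but unless P$=$NP
the lifetime of a line barrier cannot be approximated within some fixed power
of~$n$.
\end{abstract}

\section{Introduction}

A wireless sensor network that guards a border or a field is useful only while
every point is watched.  Mobile sensors can prolong this period by going to
places where coverage is weak, but they travel on the same batteries that they
use for sensing.  The basic question is how to divide the energy between the
two activities so that the network lives as long as possible.

More formally, sensor $i\in\set{1,\ldots,n}$ starts at a point $x_i$ with a
battery of size $b_i$.  Traveling one unit of distance costs $a$ units of
energy, and sensing with radius $r$ costs $r^\alpha$ units per time unit, where
$\alpha\ge1$ is a constant.  The \emph{lifetime} is the length of time during
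which the whole region is covered.  This model is due to Bar-Noy, Rawitz, and
Terlecky~\cite{BRT13}.  They considered a line barrier under the \emph{set-up
and sense} restriction, in which every sensor picks one position and one
radius at time zero.  They asked about sensors that start anywhere in the
plane, about covering a planar area, and about what they called the most
general covering problem, where positions and radii may be changed at any
time.

In this paper we study this general problem, both for barriers and for areas.
Removing the restriction makes time divisible, since several covers can be
mixed in any proportion.  On the other hand, the covers are no longer
independent, since the sensors pay for getting from each cover to the next.  We
show that the first effect prevails if $\alpha$ is at most the dimension of the
region, and that the second prevails otherwise.

\paragraph*{\bf Related work.}
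For the set-up and sense model, Bar-Noy \textit{et al.}~\cite{BRT13} gave
parametric search algorithms for the cases where the final order of the
sensors is prescribed and where the sensors start at the endpoints of the
barrier.  They proved that the problem is strongly NP-hard with variable radii
and inapproximable with fixed radii.  The same authors later considered
minimizing the energy needed for a given lifetime~\cite{BRT15}.  Another line
of work charges only for movement.  Czyzowicz \textit{et al.}~\cite{Czy09} and
Chen \textit{et al.}~\cite{Chen13} minimize the longest move on a line, and
Dobrev \textit{et al.}~\cite{Dobrev15} consider sensors in the plane.  In all
of these papers each sensor moves once.

Schedules that change over time were studied for static sensors.  Our problem
on a line with no movement is \textsc{Strip Cover}.  Bar-Noy, Baumer, and
Rawitz~\cite{BBR17} showed that for $\alpha=1$ round robin has ratio exactly
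$\frac32$, and Poss and Rawitz~\cite{PR17} gave a $(5+\eps)$-approximation
algorithm for $\alpha\ge1$.  Non-preemptive schedules with fixed radii were
considered by Buchsbaum \textit{et al.}~\cite{BEJVY07} and by Gibson and
Varadarajan~\cite{GV09}.  For static sensors with fixed radii in the plane,
approximation schemes were given by Sanders and Schieferdecker~\cite{SS10}, who
slightly enlarge the radii, and by Bagaria \textit{et al.}~\cite{BPV13}.  Dhawan
\textit{et al.}~\cite{Dhawan06} treated adjustable radii using a linear program
with a variable for each cover.  Such a program does not account for the cost
of moving between covers.  We are not aware of an earlier approximation scheme
or inapproximability result for the general mobile problem.

\paragraph*{\bf Our contribution.}
We call the general problem \textsc{Reconfigurable Coverage} (abbreviated \rc).
The region is a $d$-dimensional unit cube in $\R^D$, and the sensors may start
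anywhere in $\R^D$.  Thus $d=D=1$ is the barrier of~\cite{BRT13}, $d=1$ and
$D=2$ is a barrier in the plane, and $d=D=2$ is area coverage.  We determine
for which exponents \rc has an approximation scheme.

\begin{theorem}
\label{thm:scheme}
Let $\alpha\le d$.  Given an \rc instance $I$ and $\eps>0$, a schedule with
lifetime at least $(1-\eps)\opt$ can be computed deterministically in time
$f(\eps)\cdot|I|^{O(1)}$, where $f$ is a computable function.
\end{theorem}

\begin{theorem}
\label{thm:hard}
There is an absolute constant $c>0$ for which the following holds.  Let
$\alpha>d$, let $a>0$, and let $\delta=c\,(1/d-1/\alpha)$.  Given an \rc
instance with $n$ sensors, all located in the region, and a number $T$, it is
NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] There is a schedule with lifetime $T$.
\item[(ii)] There is no such schedule, even if every battery is multiplied by
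$n^\delta$.
\end{enumerate}
In particular, \rc has no polynomial time $n^\delta$-approximation algorithm,
unless P$=$NP.
\end{theorem}

In Section~\ref{sec:rr} we show that round robin has ratio $O(n^{\alpha/d-1})$
for $\alpha>d$.  Hence, for fixed $d$ and $d<\alpha\le2d$, the best ratio
achievable in polynomial time is $n^{\Theta(\alpha-d)}$, unless P$=$NP.

Theorem~\ref{thm:scheme} is proved in Section~\ref{sec:scheme}.  Its main
ingredient is that for $\alpha\le d$ any cover can be replaced by a mixture of
covers with no small radii, such that no sensor moves and \emph{each} sensor
spends almost no extra energy.  The proof uses a random shift and a random
scale, in the spirit of the shifting technique~\cite{HM85,EJS05}.  We then
round a linear program using the counting argument of Lenstra, Shmoys, and
Tardos~\cite{LST90}.

Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hardness}.  The reduction
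forces the network to display, most of the time, one accepting view of a PCP
verifier.  Each view can be displayed only briefly, and passing between
inconsistent views requires travel.  Representing a proof by a set of
consistent views is due to Feige \textit{et al.}~\cite{FGLSS96}.  Blocks of weak
sensors are taken from~\cite{BRT13}, and the use of strict convexity to force
numbers to be equal goes back to Behrend~\cite{Behrend46}.  Balls of widely
separated sizes also underlie the hardness of non-uniform
$k$-center~\cite{CGK16}.

A few routine arguments are given in Appendix~\ref{sec:omitted}.

\section{Preliminaries}

In this section we define the model and the problem.

\paragraph*{\bf Model.}
The integers $1\le d\le D$ and the rational number $\alpha\ge1$ are fixed, and
$O(\cdot)$ may hide factors that depend on them.  The region is
$\Omega=[0,1]^d\times\set{0}^{D-d}$, whose diameter is $\sqrt d$.  An instance
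consists of rational locations $x_i\in\R^D$, rational batteries $b_i>0$, and a
rational movement cost $a\ge0$.  We write $B(y,r)$ for the closed Euclidean
ball with center $y$ and radius $r$.  A pair $(y,r)$ of a position vector and a
radii vector is a \emph{cover} if $\Omega\subseteq\bigcup_i B(y_i,r_i)$.  Sensor
$i$ is \emph{active} if $r_i>0$.  Since the balls are closed, the active
sensors of a cover suffice to cover $\Omega$.

A \emph{schedule} is a finite sequence of \emph{phases}.  Phase $h$ consists of
a cover $(y^h,r^h)$ and a duration $t_h\ge0$.  As in~\cite{BRT13}, moving takes
no time.  Letting $y^0=x$, we require that
\[
a\sum_h |y_i^h-y_i^{h-1}| + \sum_h t_h\,(r_i^h)^\alpha \le b_i
\]
for every sensor $i$.  The second sum is the \emph{sensing energy} of $i$.

\paragraph*{\bf Problem.}
The \emph{lifetime} of a schedule is $\sum_h t_h$.  In \rc the goal is to find a
schedule of maximum lifetime.  We denote the supremum of the lifetimes by
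$\opt$.

We use the following form of Carath\'eodory's theorem.

\begin{lemma}
\label{lemma:cara}
Let $T>0$ and let $v:[0,T]\to\R^p$ be integrable.  Then there are times
$\tau_1\le\cdots\le\tau_{p+1}$ and durations $t_1,\ldots,t_{p+1}\ge0$ such that
$\sum_h t_h=T$ and $\sum_h t_h v(\tau_h)=\int_0^T v(\tau)\,d\tau$.
\end{lemma}

The lemma shows that nothing is lost by working with phases.  Suppose that
positions and radii are functions of continuous time, and that each sensor pays
for the length of its trajectory and for $\int r_i(\tau)^\alpha d\tau$.  Apply
the lemma to $v(\tau)=(r_i(\tau)^\alpha)_{i\le n}$.  This gives $n+1$ phases with
the same lifetime and the same sensing energies, and by the triangle inequality
no sensor travels farther.

\section{Round Robin}
\label{sec:rr}

In this section we estimate $\opt$ by letting the sensors cover $\Omega$ one at
a time, as was done in~\cite{BBR17} for static sensors.

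Let $z_i=\dist(x_i,\Omega)$.  We define
\[
\sigma_i \eqdf \max_{0\le z\le z_i}
\frac{b_i-a(z_i-z)}{(z+\sqrt d)^\alpha}
\qquad\qquad
S\eqdf\sum_i\sigma_i~.
\]
Sensor $i$ can cover $\Omega$ alone for $\sigma_i$ time, by moving straight to
distance $z$ from $\Omega$ and using radius $z+\sqrt d$.  We say that such a
sensor works \emph{solo}.  Algorithm \rr lets all sensors work solo, one after
the other, and its lifetime is $S$.

\begin{observation}
\label{obs:solo}
For every sensor $i$ and every $y\in\R^D$,
\begin{equation}
\label{eq:left}
b_i-a|y-x_i| \le \sigma_i\,\bigl(\dist(y,\Omega)+\sqrt d\bigr)^\alpha~.
\end{equation}
Moreover, in any schedule,
\begin{equation}
\label{eq:solo}
\sum_h t_h \paren{\frac{r_i^h}{\dist(y_i^h,\Omega)+\sqrt d}}^\alpha
\le\sigma_i~.
\end{equation}
\end{observation}
\begin{proof}
Let $z=\dist(y,\Omega)$.  If $z\le z_i$, then \eqref{eq:left} holds since
$|y-x_i|\ge z_i-z$.  Otherwise it holds since
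$b_i\le\sigma_i(z_i+\sqrt d)^\alpha$.  To obtain \eqref{eq:solo}, let $y$ be the
position $y_i^h$ that is closest to $\Omega$.  The sensing energy of $i$ is at
most $b_i-a|y-x_i|$, and we apply \eqref{eq:left}.
\qed
\end{proof}

\begin{lemma}
\label{lemma:rr}
$S\le\opt=O\bigl(n^{\max\set{0,\,\alpha/d-1}}\bigr)\cdot S$.
\end{lemma}
\begin{proof}
Consider a cover and the sensors whose balls meet $\Omega$.  Let
$w_i=\min\set{r_i,1}/(1+\sqrt d)$.  Since $\dist(y_i,\Omega)\le r_i$, we have
$w_i\le r_i/(\dist(y_i,\Omega)+\sqrt d)$.  The ball of $i$ covers a
$d$-dimensional volume of at most $\min\set{(2r_i)^d,1}$ in $\Omega$, and so
$\sum_i w_i^d\ge(2+2\sqrt d)^{-d}$.  If $\alpha\le d$, then
$\sum_iw_i^\alpha\ge\sum_iw_i^d$, since $w_i\le1$.  If $\alpha>d$, then
$\sum_iw_i^\alpha\ge n^{1-\alpha/d}(\sum_iw_i^d)^{\alpha/d}$ by convexity.  The
lemma follows by summing \eqref{eq:solo} over all sensors.
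\qed
\end{proof}

\section{The Exponent is at Most the Dimension}
\label{sec:scheme}

In this section we assume that $\alpha\le d$ and prove
Theorem~\ref{thm:scheme}.  Throughout the section $1/\eps$ is an integer.

\subsection{Eliminating Small Radii}

A cover may consist of very many small balls.  We show that their owners can
instead take turns in holding larger balls.

\begin{lemma}
\label{lemma:coarse}
There is a rational $\eta\in(0,1)$, computable from $\eps$, with the following
property.  For every cover $(y,r)$ there is a random radii vector $r'$, taking
finitely many values, such that
\begin{enumerate}
\item[(i)] $(y,r')$ is always a cover,
\item[(ii)] $r_i'=0$ or $r_i'\ge\eta$, for every $i$, and
\item[(iii)] $\E[(r_i')^\alpha]\le(1+\eps)\,r_i^\alpha$, for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify the affine hull of $\Omega$ with $\R^d$, and we let $\omega$ be the
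volume of the unit ball in $\R^d$.  Fix a rational $\kappa\in(0,\frac14]$ such
that $(1+\kappa)^{\alpha+1}\le1+\eps/2$.

There are finitely many balls $B(c_s,\rho_s)$ in $\R^d$, with $0<\rho_s\le1$,
that cover $[0,1]^d$ and satisfy
\begin{equation}
\label{eq:vitali}
\omega\sum_s\rho_s^d<1+\kappa~.
\end{equation}
Indeed, by Vitali's covering theorem, disjoint balls inside the cube cover all
but a null set, and a null set can be covered by balls of arbitrarily small
total volume.  Enlarge all balls slightly to open balls and take a finite
subcover.  The centers and radii may be taken to be rational, so such a family
can be found by exhaustive search.  Let $\rho=\min_s\rho_s$.

\medskip\noindent\emph{A random family of balls.}
The \emph{depth} of a point $p\in\Omega$ is $\min_{j\le d}\min\set{p_j,1-p_j}$.
Let $L$ be an integer that is fixed below.  Choose a \emph{scale} $\lambda$
uniformly from $\set{2^{-2},\ldots,2^{-L-1}}$, and independently choose a shift
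$\xi$ uniformly from $[0,1)^d$.  We form two kinds of balls:
\begin{itemize}
\item For every $s$, a \emph{main} ball of radius $\lambda\rho_s$ around each
point of $\lambda(c_s+\xi+\Z^d)$ that lies in $\Omega$.
\item An \emph{extra} ball of radius $2d\lambda$ around each point of
$\lambda(\xi+\Z^d)\cap\Omega$ whose depth is in $[\lambda,2\lambda]$.
\end{itemize}

We claim that these balls cover $\Omega$.  Without the requirement that their
centers lie in $\Omega$, the main balls would cover $\R^d$.  Their radii are at
most $\lambda$, so every point of depth at least $\lambda$ is in a main ball.
Now let $p$ have depth less than $\lambda$.  For each coordinate $j$ take the
interval $[\lambda,2\lambda]$ if $p_j<\lambda$, the interval
$[1-2\lambda,1-\lambda]$ if $p_j>1-\lambda$, and otherwise a subinterval of
$[\lambda,1-\lambda]$ of length $\lambda$ that contains $p_j$.  The product of
these intervals contains a point of $\lambda(\xi+\Z^d)$.  This point has depth in
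$[\lambda,2\lambda]$, and its distance from $p$ is at most $2\sqrt d\,\lambda$.
Hence $p$ is in an extra ball.

\medskip\noindent\emph{The new radii.}
Let $V_i$ be the set of points of $\Omega$ for which $i$ is the first active
sensor that covers them.  The sets $V_i$ partition $\Omega$, and
$\vol(V_i)\le\omega r_i^d$.  Assign each main or extra ball to the sensor $i$
for which $V_i$ contains its center.  Let $r_i'=0$ if no ball is assigned to
$i$.  Otherwise let $r_i'$ be $r_i$ plus the largest radius of a ball assigned to
$i$.  Then $B(y_i,r_i')$ contains all balls assigned to $i$, which proves~(i).
Item~(ii) holds with $\eta=2^{-L-1}\rho$, and $r'$ takes finitely many values.

\medskip\noindent\emph{The expected power.}
If $r_i=0$, then $r'_i=0$.  Fix a sensor with $r_i>0$, and condition on
$\lambda$.  There are three cases:
\begin{itemize}
\item If $r_i\ge2d\lambda/\kappa$, then $r_i'\le(1+\kappa)r_i$.

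\item If $\kappa\rho\lambda<r_i<2d\lambda/\kappa$, then
$r_i'\le(1+2d/(\kappa\rho))\,r_i$.

\item If $r_i\le\kappa\rho\lambda$, then we bound $(r_i')^\alpha$ by the sum of
$(r_i+\varrho)^\alpha$ over the radii $\varrho$ of the balls assigned to $i$.
The expected number of points of a uniformly shifted copy of $\lambda\Z^d$ in
$V_i$ is $\vol(V_i)/\lambda^d$.  Hence the expected contribution of the main
balls is at most
\begin{align*}
\sum_s\frac{\omega r_i^d}{\lambda^d}\bigl((1+\kappa)\lambda\rho_s\bigr)^\alpha
&=(1+\kappa)^\alpha\, r_i^\alpha\sum_s\omega\rho_s^d
\paren{\frac{r_i}{\lambda\rho_s}}^{d-\alpha}\\
&\le(1+\kappa)^{\alpha+1}\,r_i^\alpha~,
\end{align*}
where the inequality is due to $\alpha\le d$ and \eqref{eq:vitali}.  Similarly,
the extra balls contribute at most $\omega(2d+1)^\alpha r_i^\alpha$ in
expectation.  They contribute nothing unless $V_i$ contains a point whose depth
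is in $[\lambda,2\lambda]$.
\end{itemize}

Call a scale \emph{exceptional} for $i$ if the second case holds, or if the
third case holds and $V_i$ contains a point whose depth is in
$[\lambda,2\lambda]$.  The second case holds for at most
$1+\log_2(2d/(\kappa^2\rho))$ scales.  In the third case the diameter of $V_i$ is
at most $\lambda/2$.  So if such a scale is exceptional, then any fixed point of
$V_i$ has depth in $[\lambda/2,5\lambda/2]$, and this holds for at most three
scales.

Thus there are numbers $K_1$ and $K_2$, independent of $L$ and of the cover,
such that at most $K_1$ scales are exceptional for $i$, and
$\E[(r'_i)^\alpha\mid\lambda]\le K_2r_i^\alpha$ for each of them.  For any other
scale, $\E[(r'_i)^\alpha\mid\lambda]\le(1+\eps/2)r_i^\alpha$.  Item~(iii) follows
by taking $L\ge2K_1K_2/\eps$.
\qed
\end{proof}

\subsection{Normal Schedules}

We use Lemma~\ref{lemma:coarse} to reduce the number of relevant covers to a
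constant.

A point is \emph{near} if its distance from $\Omega$ is at most $1/\eps$.  Fix a
rational grid of closed cubes of diameter at most $\eps\eta$ in $\R^D$.  A
\emph{cell} is a cube of this grid that contains a near point.  Let $M$ be the
number of cells, and let $\Lambda=1/\eps+d+1$.

A \emph{pattern} $\pi$ assigns to each cell $C$ a radius $\pi(C)$, which is
either $0$ or a multiple of $\eps\eta$ in $[\eta,\Lambda+1]$.  We require that the
balls $B(y_C,\pi(C))$ with $\pi(C)>0$ cover $\Omega$ for \emph{every} choice of
points $y_C\in C$.  This is a first-order condition over the reals, so it is
decidable~\cite{Tarski51}.  Hence all patterns can be listed in time that
depends only on $\eps$.

A \emph{normal schedule} consists of a set of solo sensors and a schedule for
the remaining sensors in which every phase follows some pattern $\pi$.  That
is, each cell $C$ with $\pi(C)>0$ has its own \emph{server}, which is a sensor
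that is located in $C$ and uses radius $\pi(C)$, and no other sensor is active.
The \emph{value} of a normal schedule is the total duration of its phases plus
the sum of $\sigma_i$ over the solo sensors.

\begin{lemma}
\label{lemma:normal}
There is a normal schedule of value at least $(1-O(\eps))\opt$.
\end{lemma}
\begin{proof}
Take a schedule with lifetime at least $(1-\eps)\opt$, and power down any sensor
whose ball misses $\Omega$.  We modify the schedule in three steps.  No step
increases the distance traveled by any sensor.

First, call a phase \emph{far} if one of its active sensors is not near, and
charge the phase to one such sensor $i$.  In this phase
$r_i\ge\dist(y_i,\Omega)>1/\eps$, and therefore
$\dist(y_i,\Omega)+\sqrt d\le(1+\eps\sqrt d)\,r_i$.
If $i$ is not near in any phase, we make it solo.  By \eqref{eq:solo}, the phases
charged to it have total duration at most $(1+\eps\sqrt d)^\alpha\sigma_i$.
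Otherwise, let $h$ be a phase in which $i$ is near.  For each phase charged to
$i$ we insert, right after $h$, a phase of the same duration with positions
$y^h$, in which only $i$ is active and its radius is $1/\eps+\sqrt d$.  We then
delete all far phases.  Now every active sensor is near, no solo sensor is
active, and each sensing energy has grown by a factor of at most
$(1+\eps\sqrt d)^\alpha$.

Second, we apply Lemma~\ref{lemma:coarse} to each phase.  We split the phase into
one subphase for each value of $r'$, with duration proportional to its
probability.  Each sensing energy grows by a factor of at most $1+\eps$.  Radii
above $1/\eps+\sqrt d$ are reduced to this value, which suffices for a near
sensor to cover $\Omega$.

Third, in each phase we associate every active sensor with a cell that contains
it.  In each cell $C$ that has associated sensors we keep one with the largest
radius $r\ge\eta$, and we power down the rest.  Let $\pi(C)$ be the smallest
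multiple of $\eps\eta$ that is at least $r+\eps\eta$, and let $\pi(C)=0$ in the
other cells.  A ball of radius $\pi(C)$ around any point of $C$ contains all
balls that were associated with $C$.  Hence $\pi$ is a pattern.  The sensor that
was kept becomes the server of $C$, and $\pi(C)\le(1+2\eps)r$.

Overall each sensing energy has grown by a factor of $1+O(\eps)$.  Dividing all
durations by this factor yields the required normal schedule.
\qed
\end{proof}

\subsection{Approximation Scheme}

Fix a rational $\mu>0$, depending only on $\eps$, such that
$\mu M(1+(\Lambda/\eta)^\alpha)\le\eps$.  A sensor is \emph{large} if
$\sigma_i\ge\mu S$, and otherwise it is \emph{small}.  There are at most $1/\mu$
large sensors.  Our algorithm enumerates the roles of the large sensors, and it
uses a linear program to send each small sensor to a single cell.  The small
sensors that are sent to a cell form its \emph{pool}.

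Let $K=M+\floor{1/\mu}+1$.  A \emph{plan} specifies which large sensors are solo,
patterns $\pi_1,\ldots,\pi_K$, and a server for each pair $(h,C)$ with
$\pi_h(C)>0$.  The server is either the pool of $C$ or a large sensor that is not
solo.  A large sensor may serve at most one cell for each $h$.  The number of
plans is bounded by a function of $\eps$.

Given a plan and a large sensor $i$ that is not solo, let $\ell_i$ be the length
of a shortest route that starts at $x_i$ and visits the cells served by $i$ in
the order of $h$.  For such a sensor, and for a small sensor $i$ and a cell $C$,
we define respectively
\[
e_i\eqdf\max\set{b_i-a\ell_i,\,0}
\qquad\qquad
e_{iC}\eqdf\max\set{b_i-a\dist(x_i,C),\,0}~.
\]
By \eqref{eq:left}, $e_{iC}\le\sigma_i\Lambda^\alpha\le\mu S\Lambda^\alpha$.

The linear program of the plan has non-negative variables $t_h$, $u_{iC}$, and
$u_{i0}$.  Here $u_{iC}$ stands for sending the small sensor $i$ to $C$, and
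$u_{i0}$ stands for letting it work solo.
\begin{align}
\max\quad & \sum_h t_h+\sum_{i\text{ small}}\sigma_iu_{i0}
            +\sum_{i\text{ large, solo}}\sigma_i \notag\\
\text{s.t.}\quad
& \sum_{(h,C)\text{ served by }i} t_h\,\pi_h(C)^\alpha\le e_i
&& \text{$i$ large, not solo} \label{eq:lp-large}\\
& \sum_{h:\,(h,C)\text{ served by the pool}} t_h\,\pi_h(C)^\alpha
  \le\sum_{i\text{ small}}e_{iC}u_{iC}
&& \text{$C$ a cell} \label{eq:lp-cell}\\
& u_{i0}+\sum_Cu_{iC}=1
&& \text{$i$ small} \label{eq:lp-one}
\end{align}

\begin{algorithm}[t]
\begin{small}
\caption{: \scheme$(x,b,a,\eps)$}
\begin{algorithmic}[1]
\State Compute $\sigma$, $S$, the cells, and the patterns
\State Solve the linear program of every plan, and keep a best plan and its
       solution $(t,u)$
\State With $t$ fixed, replace $u$ by an optimal vertex of
       \eqref{eq:lp-cell}--\eqref{eq:lp-one}, $u\ge0$
\State Discard the small sensors whose variables are not integral
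\State Shorten phases until \eqref{eq:lp-cell} holds again
\State \Return the $K$ phases, followed by the solo sensors
\end{algorithmic}
\end{small}
\end{algorithm}

In the next two lemmas we show that the best program is a relaxation, and that
Algorithm~\scheme loses little in rounding it.

\begin{lemma}
\label{lemma:relax}
For every normal schedule there is a plan whose linear program has at least the
same value.
\end{lemma}
\begin{proof}
If the phases have total duration zero, take any plan in which all large
sensors are solo, and set $t=0$ and $u_{i0}=1$.  Otherwise, describe each moment
of the phases by a vector with one coordinate for each large sensor and one for
each cell.  The former is the power $r_i^\alpha$ of the sensor.  The latter is the
power of the server of the cell if this server is small, and $0$ otherwise.  By
Lemma~\ref{lemma:cara} there are $K$ phases, in their original order, and new
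durations $t_h$, that preserve both the total duration and the integral of this
vector.  These phases define a plan, in which small servers are replaced by
pools and the large solo sensors stay solo.

A large sensor that is not solo visits its cells in the order of the plan.  So
it travels at least $\ell_i$, and \eqref{eq:lp-large} holds.

For a small sensor $i$, let $E_{iC}$ be the energy that it spends as the server
of $C$ in the original normal schedule, and let $E_i=\sum_CE_{iC}$.  If $E_i=0$,
set $u_{i0}=1$.  This includes all small solo sensors.  Otherwise set
$u_{iC}=E_{iC}/E_i$.  If $E_{iC}>0$, then $i$ visits $C$, and so $E_i\le e_{iC}$.
It follows that $\sum_ie_{iC}u_{iC}\ge\sum_iE_{iC}$, and the latter sum is the
left hand side of \eqref{eq:lp-cell}.
\qed
\end{proof}

\begin{lemma}
\label{lemma:round}
If the chosen linear program has value $Z$, then \scheme returns a schedule with
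lifetime at least $Z-\eps S$.
\end{lemma}
\begin{proof}
Once $t$ is fixed, the program has one equality for each small sensor and $M$
further constraints.  Hence the number of positive variables in a vertex exceeds
the number of small sensors by at most $M$.  Every small sensor has a positive
variable, so at most $M$ sensors are discarded.  This decreases the objective by
at most $M\mu S$, and it decreases the right hand sides of \eqref{eq:lp-cell} by
at most $M\mu S\Lambda^\alpha$ in total.

A pool that serves consumes at least $\eta^\alpha$ energy per time unit.  Thus a
deficit of $s$ in a cell is removed by shortening the phases that use its pool
by at most $s/\eta^\alpha$ in total.  Shortening does not harm any other
constraint.  The total loss is at most
$M\mu S(1+(\Lambda/\eta)^\alpha)\le\eps S$.

It remains to carry out the solution.  Phases of duration zero are dropped.  A
large sensor with $e_i>0$ follows its route, and one with $e_i=0$ serves in no
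remaining phase.  A small sensor with $u_{iC}=1$ and $e_{iC}>0$ moves at time
zero to the closest point of $C$.  Whenever the pool of $C$ is a server, one of
its members uses radius $\pi_h(C)$, and it is replaced by the next member when
its battery is empty.  By \eqref{eq:lp-cell} the pool does not run out, and by the
definition of a pattern $\Omega$ is covered throughout.  Finally the solo sensors
work one after the other.  The resulting schedule has $O(n+K)$ phases.
\qed
\end{proof}

We are now ready to prove that \scheme is an approximation scheme.

\begin{proof}[of Theorem~\ref{thm:scheme}]
By Lemmas~\ref{lemma:normal}, \ref{lemma:relax}, and~\ref{lemma:round} the
lifetime is at least $(1-O(\eps))\opt-\eps S$, and $S\le\opt$ by
Lemma~\ref{lemma:rr}.  The number of plans depends only on $\eps$, and each
program has $O(nM+K)$ variables and constraints.  Irrational coefficients are
handled in Appendix~\ref{sec:omitted}, with a further loss of $O(\eps)\opt$.  The
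theorem follows by rescaling $\eps$.
\qed
\end{proof}

\section{Hardness Results}
\label{sec:hardness}

In this section we assume that $\alpha>d$ and prove Theorem~\ref{thm:hard}.
Multiplying $a$, the batteries, and all durations by the same number preserves
feasibility, so we may assume that $a=1$.

Roughly speaking, when $\alpha>d$ a dense block of sensors can cover a region
with negligible total energy, and so it cannot help anywhere else.  We use such
a block to cover all of $\Omega$ except for a set of \emph{gaps}, which are
grouped into \emph{sites}.  The remaining sensors can cover the gaps in only $m$
essentially different ways, one for each partial assignment in a given list.
Each way can be used only for a short time.  It also forces one sensor per
assigned variable to stand on the side that represents the value of this
variable, and this sensor cannot afford to change sides often.

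\subsection{States and Sites}

We reduce from the following consequence of the PCP theorem, whose derivation is
given in the appendix.

\begin{lemma}
\label{lemma:pcp}
There is an absolute constant $c_0$ for which the following problem is NP-hard.
The input consists of $N$ Boolean variables, integers $k$ and $G$ with
$1\le k\le N$ and $N^4\le G\le N^{c_0}$, and a list of $m$ partial assignments,
called \emph{states}, where $1\le m\le N^{c_0}$.  Each state assigns values to
exactly $k$ variables.  The goal is to distinguish between two cases:
\begin{description}
\item[\rm YES:] Some assignment extends at least $G$ states of the list.
\item[\rm NO:] No assignment extends more than $G/N^4$ states of the list.
\end{description}
This holds even if $N$ is required to exceed any given constant.
\end{lemma}

We number the states $1,\ldots,m$, and equal entries of the list count as
different states.  State $j$ has $k+1$ sites: a \emph{master site}, and a
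\emph{literal site} $(j,v)$ for each variable $v$ that it assigns.  Let
\[
A=3km^2,\qquad A'=(k+1)A,\qquad U=A,\qquad W=(k+1)A'+kA~.
\]
Each site $s$ of state $j$ has two \emph{demands}:
\[
(u(s),w(s))=
\begin{cases}
(j^2,\ A'+A-j) & \text{$s$ is a literal site,}\\
(A-kj^2,\ A'+kj) & \text{$s$ is the master site.}
\end{cases}
\]
Notice that $0\le u(s)\le A'\le w(s)$, and that the demands of the $k+1$ sites of
any state sum to exactly $(U,W)$.  The next lemma provides a converse.

\begin{lemma}
\label{lemma:rigid}
Let $\mathcal{O}$ be a set of at least $k+1$ sites such that
$\sum_{s\in\mathcal{O}}u(s)\le U$ and $\sum_{s\in\mathcal{O}}w(s)\le W$.  Then
$\mathcal{O}$ is the set of sites of a single state.
\end{lemma}
\begin{proof}
Since $w(s)\ge A'$ and $(k+2)A'>W$, we have $|\mathcal{O}|=k+1$.  Two master sites
have total $u$-demand at least $2(A-km^2)>U$.  A set of $k+1$ literal sites has
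total $w$-demand at least $(k+1)(A'+A-m)>W$, since $A>(k+1)m$.  Hence
$\mathcal{O}$ consists of the master site of some state $j$ and of $k$ literal
sites, say of states $j_1,\ldots,j_k$.  The two inequalities now read
$\sum_ej_e^2\le kj^2$ and $\sum_ej_e\ge kj$.  Therefore
\[
\sum_e(j_e-j)^2=\sum_ej_e^2-2j\sum_ej_e+kj^2\le0~,
\]
and all $k$ literal sites belong to state $j$.
\qed
\end{proof}

\subsection{Construction}

\paragraph*{\bf Parameters.}
We assume that $N$ is sufficiently large in terms of $d$ and $\alpha$.  Let
$Q=N^{c_1}$, where $c_1$ is an absolute integer constant for which
$Q\ge G+W+N+(k+2)m$.  Let $\Gamma$ be a power of $2$ such that
$Q^4\le\Gamma\le Q^5$ and $\Gamma^\alpha$ is an integer.  Such a number exists
because $\alpha$ is a fixed rational.  We define
\[
\gamma=\frac1\Gamma,\qquad \Delta=\gamma^2,\qquad T=\Delta\,\gamma^{-10\alpha},
\qquad \nu=\ceil{\frac{10\alpha+1}{\alpha-d}},\qquad \rho=\gamma^\nu~.
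\]
Since $\nu-10\ge(10d+1)/(\alpha-d)$, we have
\begin{equation}
\label{eq:nu}
\nu\ge11,\qquad (\nu-10)\alpha\ge11,\qquad \nu(\alpha-d)-10\alpha\ge1~.
\end{equation}

\paragraph*{\bf Gaps.}
The \emph{axis} is the line through the center of $\Omega$ that is parallel to
the first coordinate direction.  All centers below lie on the axis, and we
identify them with their first coordinates.

There is a \emph{zone} for each variable and a zone for each state.  The centers
of the zones are the points $\frac14+i\gamma$, for $i=1,\ldots,N+m$.  The master
site of a state is centered at the center of the zone of this state.  The
literal site $(j,v)$ belongs to the zone of $v$, whose center we denote by
$p_v$.  If state $j$ sets $v$ to true, then this site is centered at
$p_v+\Delta+j\gamma^3$, and otherwise it is centered at $p_v-\Delta-j\gamma^3$.
We refer to these as the two \emph{sides} of the zone.  From now on we regard a
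site as the ball of radius $\gamma^4$ around its center.

A site $s$ with center $p$ contains $w(s)+1$ gaps, which are balls centered at
the points $p+i\gamma^5$, for $i=0,\ldots,w(s)$:
\begin{itemize}
\item one \emph{narrow} gap of radius $\gamma^{10}$, centered at $p$,
\item $u(s)$ \emph{wide} gaps of radius $\gamma^6$, and
\item $w(s)-u(s)$ \emph{medium} gaps of radius $\gamma^7$.
\end{itemize}
The \emph{core} of a gap of radius $g$ is the segment of the axis of length $g$
that has the same center.

Since $w(s)\le W\le Q$ and $\Gamma\ge Q^4$, every gap is contained in its site,
every site lies within distance $3\Delta$ of the center of its zone, and all
cores lie in $\Omega$.  Centers of different sites are at least $\gamma^3$ apart,
and centers of different gaps are at least $\gamma^5$ apart.

\paragraph*{\bf Sensors.}
There are five types of \emph{primary} sensors, at most $Q$ sensors altogether.
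Each has a \emph{nominal radius} $g$, which is used only to define its battery.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lllll}
\hline
Type & Number & $g$ & Battery & Initial location\\
\hline
lid & $(k+1)(m-1)$ & $\gamma^4$ & $4Tg^\alpha$ & center of $\Omega$\\
wide & $U$ & $\gamma^6$ & $4Tg^\alpha$ & center of $\Omega$\\
medium & $W-U$ & $\gamma^7$ & $4Tg^\alpha$ & center of $\Omega$\\
switch & one per variable & $\gamma^{10}$ & $4Tg^\alpha=4\Delta$ & center of its zone\\
timer & one per state & $\gamma^{10}$ & $Tg^\alpha/G=\Delta/G$ & center of its zone\\
\hline
\end{tabular}
\end{center}
In addition, consider the points of $\Omega$ whose coordinates are multiples of
$\rho$.  We place a \emph{block} sensor at such a point if, for every gap, its
distance from the center of the gap is more than $\frac34$ of the radius of the
gap.  Each block sensor has battery $\beta T\rho^\alpha$, where
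$\beta=d^{\ceil{\alpha}}$.

There are at most $(2/\rho)^d$ block sensors, so the number of sensors satisfies
\begin{equation}
\label{eq:size}
n\le\Gamma^{\nu d+1}~.
\end{equation}
All numbers are rational and have $O(\log N)$ bits.  Hence the reduction takes
polynomial time.

\subsection{Analysis}

\begin{lemma}
\label{lemma:yes}
In the YES case there is a schedule with lifetime $T$.
\end{lemma}
\begin{proof}
Block sensors stay in place and use radius $d\rho$, which they can maintain for
$T$ time.  Consider a point of $\Omega$ that is in no gap.  Its distance from the
nearest grid point is at most $\sqrt d\,\rho/2\le\gamma^{10}/4$.  Hence this grid
point holds a block sensor, and the point is covered.

Let $\varphi$ be an assignment that extends $G$ states.  We use one phase of
duration $T/G$ for each of these states.  Active primary sensors use their
nominal radii.  In the phase of state $j$, the lids stand at the centers of the
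$(k+1)(m-1)$ sites of the other states and cover them.  The sites of state $j$
contain exactly $U$ wide gaps and $W-U$ medium gaps, and these are covered by
the wide and medium sensors.  The timer of $j$ covers the narrow gap of the
master site, and the switch of $v$ covers the narrow gap of $(j,v)$, for each
variable $v$ assigned by $j$.  All other switches and timers stay where they are
and are powered down.

It remains to check the batteries.  A lid, a wide sensor, or a medium sensor
spends $Tg^\alpha$ on sensing and travels at most $G$.  Since $g\ge\gamma^7$, we
have $Tg^\alpha\ge\Delta\Gamma^3\ge G$.  A timer does not move, and it is active in
at most one phase.  The switch of $v$ spends at most $\Delta$ on sensing, and it
visits only the side of its zone that corresponds to $\varphi(v)$.  Its first
move has length at most $2\Delta$, and its later moves have total length at most
$Gm\gamma^3\le\Delta$.
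\qed
\end{proof}

For the other direction, suppose that \emph{every battery is multiplied by $N$},
and consider a schedule with lifetime exactly $T$.  Let $H=16Q^2$.  A phase is
\emph{good} if the radius of every primary sensor is at most $H$ times its
nominal radius, and the radius of every block sensor is at most $\gamma^{10}/8$.

\begin{lemma}
\label{lemma:good}
The good phases have total duration at least $T/2$.  In a good phase no block
sensor covers a point of a core.
\end{lemma}
\begin{proof}
A primary sensor exceeds its bound for at most $4NT/H^\alpha\le4NT/H$ time.
Summed over the primary sensors this is at most $4NQT/H\le T/4$.  By considering
the total energy of the block sensors, the time during which one of them exceeds
its bound is at most
\[
\frac{(2/\rho)^d\cdot N\beta T\rho^\alpha}{(\gamma^{10}/8)^\alpha}
=2^d8^\alpha\beta N\,\gamma^{\nu(\alpha-d)-10\alpha}\,T\le\frac T4~,
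\]
where the inequality is due to \eqref{eq:nu} and $\Gamma\ge N^4$.

Again by \eqref{eq:nu}, a block sensor travels at most
$N\beta T\rho^\alpha=N\beta\gamma^{2+(\nu-10)\alpha}\le\gamma^{10}/8$.  Its initial
distance from each core is more than $\gamma^{10}/4$, and the second claim
follows.
\qed
\end{proof}

We say that a phase \emph{displays} state $j$ if
\begin{enumerate}
\item[(i)] the timer of $j$ has radius at least $\gamma^{10}/2$, and
\item[(ii)] for every variable $v$ assigned by $j$, the first coordinate of the
switch of $v$ is at least $p_v+\Delta/2$ if $j$ sets $v$ to true, and at most
$p_v-\Delta/2$ otherwise.
\end{enumerate}

\begin{lemma}
\label{lemma:display}
Every good phase displays some state.
\end{lemma}
\begin{proof}
We repeatedly use that $\Gamma\ge Q^4>2QH$.  Call a site \emph{open} if it does
not meet the ball of any lid, and let $\mathcal{O}$ be the set of open sites.
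Since $2H\gamma^4+2\gamma^4<\gamma^3$, each lid meets at most one site.  There are
$k+1$ more sites than lids, so $|\mathcal{O}|\ge k+1$.  By
Lemma~\ref{lemma:good}, the cores in the open sites are covered by wide sensors,
medium sensors, switches, and timers.

Since $2H\gamma^6+2\gamma^6<\gamma^5$, each wide or medium sensor meets at most one
gap.  The balls of all medium sensors, switches, and timers have total diameter
at most $2QH\gamma^7<\gamma^6$, so they cannot cover the core of a wide gap.
Hence each wide gap in an open site meets a wide sensor, and
$\sum_{s\in\mathcal{O}}u(s)\le U$.  Similarly, the balls of all switches and
timers have total diameter less than $\gamma^7$.  Hence each wide or medium gap in
an open site meets a wide or medium sensor, and
$\sum_{s\in\mathcal{O}}w(s)\le W$.

By Lemma~\ref{lemma:rigid}, $\mathcal{O}$ is the set of sites of some state $j$.
In particular $\sum_{s\in\mathcal{O}}w(s)=W$.  Thus each of the $W$ wide and medium
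sensors meets a wide or medium gap, and none of them meets a narrow gap.  It
follows that the narrow cores of the sites of $j$ are covered by switches and
timers.

A switch or a timer stays within distance $4N\Delta$ of the center of its zone,
and its radius is at most $H\gamma^{10}\le\Delta/4$.  Since
$(4N+4)\Delta<\gamma$, it meets no gap of another zone.  Each zone has only one
such sensor.  Therefore the timer of $j$ covers the narrow core of the master
site of $j$ by itself, which gives~(i).  Also, the switch of $v$ covers the center
of the site $(j,v)$, which gives~(ii).
\qed
\end{proof}

\begin{lemma}
\label{lemma:no}
In the NO case there is no schedule with lifetime $T$, even if every battery is
multiplied by $N$.
\end{lemma}
\begin{proof}
Assume that such a schedule exists.  With each good phase associate one state
that it displays.  The battery of a timer is now $NT\gamma^{10\alpha}/G$, so by~(i)
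each state is displayed for at most $2^\alpha NT/G$ time.  By
Lemma~\ref{lemma:good}, at least $G/(2^{\alpha+1}N)$ different states are
associated with good phases.  Pick one phase for each of these states, and list
the picked phases in their order in the schedule.

Split the list into consecutive groups of $\floor{G/N^4}+1\le2G/N^4$ phases, and
ignore the remainder.  There are at least $\floor{N^3/2^{\alpha+2}}$ groups.  No
assignment extends all states of a group, so two of these states give opposite
values to some variable.  By~(ii), the switch of this variable travels at least
$\Delta$ between the first and the last phase of the group.  The groups do not
overlap in time, and therefore the switches travel at least
$\floor{N^3/2^{\alpha+2}}\Delta$ in total.  However, their total energy is
$4N^2\Delta$, which is smaller for large $N$.  A contradiction.
\qed
\end{proof}

It remains to express the gap in terms of the number of sensors.

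\begin{proof}[of Theorem~\ref{thm:hard}]
We have $\nu\le11\alpha/(\alpha-d)$, and so $\nu d+1\le12\alpha d/(\alpha-d)$.  By
\eqref{eq:size} and $\Gamma\le N^{5c_1}$ it follows that $N\ge n^\delta$, where
\[
\delta=\frac1{60c_1}\paren{\frac1d-\frac1\alpha}~.
\]
The first claim now follows from Lemmas~\ref{lemma:pcp}, \ref{lemma:yes},
and~\ref{lemma:no}.

For the second claim, consider a schedule for the original batteries, and
multiply all of its durations by $N$.  The result is a schedule for the batteries
multiplied by $N$.  Hence in the NO case every schedule has lifetime less than
$T/N$.  In the YES case an $n^\delta$-approximation algorithm returns a schedule
with lifetime at least $T/N$.
\qed
\end{proof}

The instances in the reduction have all sensors inside $\Omega$, so they also
yield the following result for the barrier of~\cite{BRT13}.

\begin{corollary}
Let $d=D=1$ and $a>0$, and assume that P$\neq$NP.  Then \rc has a polynomial time
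approximation scheme if $\alpha=1$, and it has no polynomial time constant factor
approximation algorithm if $\alpha>1$.
\end{corollary}

\section{Discussion and Open Problems}

We have shown that the general covering problem has an approximation scheme when
$\alpha\le d$, and that it is hard to approximate within a power of $n$ when
$\alpha>d$.  Several questions remain.  For $\alpha\le d$ we have not determined
the complexity of computing the optimum exactly, and the function $f$ in
Theorem~\ref{thm:scheme} is far too large for practical use.  It would be
interesting to know whether there is a fully polynomial scheme.  For $\alpha>d$
the best exponent in the approximation ratio lies between $c(1/d-1/\alpha)$ and
$\alpha/d-1$, and its exact value is unknown.

Our regions are cubes, and it is natural to ask whether the same threshold holds
for curved boundaries such as a circle.  Our scheme also relies on switching
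sensors on and off many times, so it does not apply to the duty cycling model,
in which each sensor belongs to a single shift.  Finally, one may bound the speed
of the sensors.  The scheme would then have to maintain coverage while sensors
are in transit.

\appendix

\section{Omitted Proofs}
\label{sec:omitted}

\begin{proof}[of Lemma~\ref{lemma:cara}]
Let $\bar v=\frac1T\int_0^Tv(\tau)\,d\tau$.  We show that $\bar v$ is in the convex
hull of $v(X)$, for every set $X\subseteq[0,T]$ of full measure, by induction on
the dimension of the affine hull of $v(X)$.  Dimension zero is immediate.  If
$\bar v$ is not in the convex hull, then there is an affine function $\psi$, not
constant on $v(X)$, such that $\psi(\bar v)\le0$ and $\psi\ge0$ on $v(X)$.  Since
$\psi(\bar v)$ is the mean of $\psi\circ v$, we have $\psi(v(\tau))=0$ on a subset
$X'\subseteq X$ of full measure.  The affine hull of $v(X')$ has smaller
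dimension, so $\bar v$ is in the convex hull of $v(X')$, a contradiction.  The
lemma now follows from Carath\'eodory's theorem.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lemma:pcp}]
By the PCP theorem~\cite{AS98,ALMSS98}, \textsc{Sat} has a polynomial time
verifier that, on formulas of size $s$, uses $R=O(\log s)$ random bits and reads
$O(1)$ bits of a proof non-adaptively.  For a satisfiable formula some proof is
always accepted, and for an unsatisfiable formula every proof is accepted with
probability at most $\frac12$.  By padding, the length $N$ of the proof is
polynomial in $s$, at least $s$, and larger than the given constant.

By taking a walk on an expander~\cite{AKS87,IZ89}, one can use $R+O(\ell)$ random
bits to generate $O(\ell)$ strings in $\set{0,1}^R$, such that for any set of
density at most $\frac12$ the probability that all strings are in the set is at
most $2^{-\ell}$.  Take $\ell=\ceil{4\log_2N}$, and run the verifier on all these
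strings with the same proof.  The new verifier has perfect completeness and
soundness $N^{-4}$, and it uses $O(\log N)$ random bits and queries.  By adding
dummy queries and dummy random bits, we may assume that it always reads exactly
$k=O(\log N)$ distinct positions, and that the number $G$ of random strings is at
least $N^4$.

The variables are the bits of the proof.  For each random string we list one
state for each accepted assignment to the $k$ positions that are read.  (If the
list is empty, the formula is unsatisfiable, and we list one arbitrary state.)
Then $G$ and $m\le2^kG$ are polynomial in $N$.  The number of states that a proof
extends is the number of random strings on which it is accepted, and the lemma
follows.
\qed
\end{proof}

\paragraph*{\bf Precision in Algorithm~\scheme.}
The coefficients of the linear programs may be irrational.  We replace them by
rational numbers that are on the safe side, so that the returned schedule is
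exactly feasible.

Each $\pi(C)^\alpha$ is replaced by an upper bound within a factor of $1+\eps$.
This costs a factor of $1+\eps$ in the durations.

Each $\sigma_i$ is replaced by a lower bound within a factor of $1-O(\eps)$ that is
attained by a rational position and a rational radius.  To find it, notice that
increasing $z$ in the definition of $\sigma_i$ does not decrease the numerator.
So it suffices to try $z=z_i$ and the polynomially many values for which
$z+\sqrt d$ is $\sqrt d$ times a power of $1+\eps$.  Since
$\sigma_i\ge b_i/(z_i+\sqrt d)^\alpha$, polynomially many bits of precision suffice
for evaluating them.  Classifying the sensors as large and small by these
approximations changes the bounds in Section~\ref{sec:scheme} only by a factor of
$1+O(\eps)$.

Finally, $\ell_i$ and $\dist(x_i,C)$ are minima of convex Lipschitz functions over
products of rational cubes.  The ellipsoid method finds a rational point whose
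value is within $\zeta$ of such a minimum, in time polynomial in the input size
and $\log(1/\zeta)$~\cite{GLS88}.  Hence we can compute rational routes, together
with non-negative rational lower bounds on the energy that is left after
following them, that are within $\eps\eta^\alpha S/n$ of $e_i$ and $e_{iC}$.  (A
sensor whose bound is zero does not move.)  For any feasible solution, this
decreases the right hand sides of \eqref{eq:lp-large} and \eqref{eq:lp-cell} by at
most $\eps\eta^\alpha S$ in total.  By shortening phases as in the proof of
Lemma~\ref{lemma:round}, the value of each program decreases by at most
$\eps S\le\eps\,\opt$.

\end{document}
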